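\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\bhm}{\mathfrak{m}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\tUps}{\widetilde\Upsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\ug}{\underline{g}}
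\newcommand{\uL}{\underline{L}}
\newcommand{\half}{\tfrac12}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\slg}{\slashed{g}}
\newcommand{\sltr}{\slashed{\mathrm{tr}}\,}
\newcommand{\slDelta}{\slashed{\Delta}}
\newcommand{\slnabla}{\slashed{\nabla}}
\newcommand{\pfstep}[1]{\smallskip$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title[Exterior stability by rescaling]{Exterior stability of Minkowski space from one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B40, Secondary 83C05, 35L05}

\begin{abstract}
We give an elementary proof of Hintz's theorem on the existence of a piece of null infinity for asymptotically flat vacuum spacetimes in a modified wave map gauge. We split the metric coefficients into five groups and multiply each group by its own weight. The gauge-fixed Einstein equations then become damped Klein--Gordon equations, coupled only through terms whose coefficients are integrable in time. The standard energy estimate gives existence, and integration along light rays gives the asymptotics afterwards. Smallness is needed for five derivatives of the data.
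\end{abstract}

\maketitle

\section{Introduction}
\label{SI}

We give a short proof of the exterior stability theorem of Hintz \cite[Theorem~1.1]{Hintz}. To state it, fix $\bhm\in\R$, let $\slg$ be the round metric on $\Sph^2$, and write $x=r\omega\in\R^3$ and
\[
  f=1-\frac{2\bhm}{r},\qquad \gamma_\bhm=f^{-1}\dd r^2+r^2\slg,\qquad g_\bhm=-f\,\dd t^2+\gamma_\bhm .
\]
Put $r_*=r+2\bhm\log(r-2\bhm)$, $L=\pa_t+\pa_{r_*}$ and $\uL=\pa_t-\pa_{r_*}$. We label each outgoing light cone of $g_\bhm$ by the radius $q$ at which it meets $t=0$, so that $r_*(q)=r_*(r)-t$. In the region considered below, $q\sim 1+|r_*-t|$.

\begin{thm}[Main theorem]
\label{ThmMain}
Let $\max(0,2\bhm)<R<R_1$, $\ell_0\in(0,1)$ and $\kappa>0$. There exists $\eps>0$ with the following property. Let $(\gamma,k)$, with $\gamma=\gamma_\bhm+\tilde\gamma$, be a smooth solution of the vacuum constraint equations on $\Sigma=\{|x|>R\}$. Set
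\[
  \|(\tilde\gamma,k)\|_N:=\sum_{|\alpha|\leq N}\|r^{-1/2+\ell_0}(r\pa_x)^\alpha(\tilde\gamma,rk)\|_{L^2(\Sigma)},
\]
and assume $\|(\tilde\gamma,k)\|_5<\eps$. Then the region
\[
  \Omega=\{t\geq 0,\ r>R,\ r_*-t>r_*(R_1)\}
\]
carries a smooth Lorentzian metric $g=g_\bhm+r^{-1}h$ such that:
\begin{enumerate}
\item $\Ric(g)=0$.
\item The first and second fundamental forms of $\Omega\cap\{t=0\}$ are $\gamma$ and $k$.
\item The gauge condition $\tUps=0$ holds, where $\tUps$ is defined in~\eqref{EqGauge}.
\item The Cartesian components of $h$ are $O(q^{-\ell_0})$. Let $e$ be any unit vector tangent to the spheres of symmetry, and let $\sltr h$ and $\hat h$ be the trace and trace-free part of $h$ in an orthonormal frame of such vectors. For all $\ell\leq\ell_0$ with $\ell<\kappa$,
\begin{equation}
\label{EqMainDecay}
  |h(L,L)|+|h(L,e)|+|\sltr h|+|h(L,\uL)|+|h(\uL,e)|\lesssim q^{-\ell_0}(q/r)^\ell .
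\end{equation}
The components $\hat h$ and $h(\uL,\uL)$ converge as $r\to\infty$ with $(q,\omega)$ fixed. If $N\geq 5$ and $\|(\tilde\gamma,k)\|_N<\infty$, the limits are of class $C^{N-5}$, and they are $O(q^{-\ell_0})$ together with $N-5$ derivatives along $q\pa_q$ and the rotation vector fields. In particular, they are smooth if all these norms are finite.
\end{enumerate}
\end{thm}

For $\kappa=\ell_0$, the bound \eqref{EqMainDecay} gives the rate $r^{-\ell_0+}$ stated in \cite[Theorem~1.1]{Hintz}. For $\kappa>\ell_0$ it gives $r^{-\ell_0}$ with no loss. The precise version in that paper, \cite[Corollary~3.36]{Hintz}, yields exponents below $\min(\ell_0,\kappa,\half)$, and it also assumes that the norms of all orders are finite.\footnote{In \cite{Hintz}, the constant $r_*(R_1)$ in the definition of $\Omega$ is written as $R+1$. This is one of our choices whenever $r_*(R)<R+1$. Otherwise that region need not lie in the domain of dependence of $\Sigma$, and the constant has to be increased as we do here. Spherical components are normalized as in the body of \cite{Hintz}.} Like that corollary, our argument applies to the gauge-fixed equations with Cauchy data that need not satisfy the constraints; see Proposition~\ref{PropExist} and Theorem~\ref{ThmDecay}, where we pose the data at $t=0$.

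The stability of Minkowski space is due to Christodoulou--Klainerman \cite{CK}, following work of Friedrich \cite{Friedrich}. The exterior problem was treated in double null gauge by Klainerman--Nicol\`o \cite{KN} and by Shen \cite{Shen,ShenBorder}. Lindblad--Rodnianski \cite{LRWeak,LR} found the weak null structure of the equations in wave coordinates and used it to prove stability. For the asymptotics in such gauges, see Lindblad \cite{Lindblad}, Hintz--Vasy \cite{HV} and Kadar--Kehrberger \cite{KK}. Recently Luk--Oh--Warnick \cite{LOW} gave a concise proof of stability in a Newman--Unti gauge, in which the metric coefficients diverge from their flat values along outgoing cones. Several of these works allow weaker decay of the data or treat the interior as well. They use other gauges, and so do not contain parts (3) and (4) of Theorem~\ref{ThmMain}.

\subsection{The gauge-fixed equations}

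We use the gauge and the hyperbolic reduction of \cite{Hintz}. Let $\nabla$ be the connection of $g_\bhm$, and write $\tg=g-g_\bhm$. The wave map gauge 1-form and its modification are
\begin{equation}
\label{EqGauge}
  \Ups_\sigma=g^{\alpha\beta}\bigl(\nabla_\alpha\tg_{\beta\sigma}-\half\nabla_\sigma\tg_{\alpha\beta}\bigr),\qquad
  \tUps=\Ups-\frac{2\kappa}{rf}\,\tg(\pa_t,\cdot).
\end{equation}
Products of 1-forms are symmetric products, and $(\delta^*\Ups)_{\alpha\beta}=\nabla_{(\alpha}\Ups_{\beta)}$. For $\nu>0$ we solve
\begin{equation}
\label{EqP}
  P(g):=\Ric(g)-\delta^*\tUps-\frac{\nu}{r}\bigl(2\,\dd t\,\tUps-g_\bhm^{-1}(\dd t,\tUps)\,g_\bhm\bigr)=0 .
\end{equation}
These are the objects of \cite[Definition~3.27]{Hintz} with $\gamma^\Ups=-\kappa$ and $\gamma^{\mathcal C}=\nu$. The last term in \eqref{EqP} is constraint damping \cite{BFHR,GCHM}, which was used at null infinity in \cite{HV}.

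\subsection{Rescaling to damped Klein--Gordon equations}

We use a time function $s$ with $e^s\sim r/q$, and the commuting vector fields $X=q\pa_t$ and $Y=rL=\pa_s$. The tensor $h$ splits into five parts $h_i$, and for each of them the main linear terms of \eqref{EqP} are $(Y+\lambda_i)Xh_i$ with $\lambda_i\geq 0$. For $u_i\approx q^{\ell_0}e^{\mu_i s}h_i$, these terms become
\[
  (Y+\lambda_i-\mu_i)(X+\ell_0-\mu_i)u_i .
\]
If $\mu_i<\min(\lambda_i,\ell_0)$, this is a Klein--Gordon operator with positive mass and with damping along a future timelike vector field. The couplings among the $h_i$ are triangular. We can therefore choose $\mu_1>\mu_2>\mu_3>0>\mu_4>\mu_5$ so that \emph{every} coupling term, linear or nonlinear, acquires a factor $e^{-\delta s}$. This includes the quasilinear terms. Global existence in $s$ then follows from the estimate that one uses for local existence.

The proof in \cite{Hintz} is a Nash--Moser iteration, with smallness of $22$ derivatives of the data in terms of a bound on $2433$. It needs the connection, the curvature and the linearization of $P$ at a general approximate solution, as well as tame estimates on edge-b-Sobolev spaces. At each step it recovers the sharp decay, with a loss of derivatives. Here the decay needed for existence is built into the energy, so no derivatives are lost. The geometric input is one evaluation of the quadratic terms on a plane wave. The sharp asymptotics are derived once, for a solution already known to exist.

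Most ingredients have precedents. The triangular structure and the spacelike future boundary are from \cite{Hintz}, and time functions and multipliers like ours appear in \cite{HV,Hintz}. The form of the quadratic terms goes back to \cite{LRWeak}, and hierarchies of this type were studied by Keir \cite{Keir}. Coordinates like $(q,r)$ are used in \cite{KK}. Rescaling the unknowns by different powers is in the spirit of the Fuchsian method \cite{BOO}, and Oliynyk--Olvera-Santamar\'ia suggest it for semilinear systems with a hierarchical weak null condition in the introduction of \cite{OO}. Our contribution is to show that it works for the quasilinear system \eqref{EqP}. The reason is that constraint damping allows a \emph{growing} weight on $h(L,L)$, the coefficient that moves the light cones.

We do not rely on any of these papers. We quote only Sobolev and Moser inequalities and the local theory of quasilinear wave equations, all stated in \S\ref{SsCoord}.

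\subsection{Structure of the paper}

The algebra is done in \S\ref{SL}. In \S\S\ref{SsCoord}--\ref{SsResc} we write \eqref{EqP} in adapted coordinates and rescale it. Existence is proved in \S\ref{SsEnergy}. In \S\ref{SsDecay} we derive the asymptotics and prove Theorem~\ref{ThmMain}.

\section{Leading order calculations}
\label{SL}

Put $K_{\sigma\alpha\beta}=\nabla_{(\alpha}\tg_{\beta)\sigma}-\half\nabla_\sigma\tg_{\alpha\beta}$ and raise indices with $g$. Then $K^\sigma{}_{\alpha\beta}$ is the difference of the connections of $g$ and $g_\bhm$, and $\Ups_\sigma=g^{\alpha\beta}K_{\sigma\alpha\beta}$.

\begin{lemma}[Reduced Ricci tensor]
\label{LemmaRic}
Up to contractions of $g^{-1}\otimes\mathrm{Riem}(g_\bhm)\otimes\tg$, we have $\Ric(g)-\delta^*\Ups=-\half g^{\rho\sigma}\nabla_\rho\nabla_\sigma\tg+\sfQ_g(\nabla\tg)$, where
\begin{equation}
\label{EqQg}
\begin{split}
  \sfQ_g(\nabla\tg)_{\alpha\beta}&=-\Ups^\sigma K_{\sigma\alpha\beta}+\half(\nabla_\alpha\tg)^{\rho\sigma}\nabla_\beta\tg_{\rho\sigma}\\
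  &\qquad-K^\rho{}_{\alpha\sigma}K^\sigma{}_{\beta\rho}+(\nabla_{(\alpha}\tg)^{\rho\sigma}K_{\beta)\rho\sigma}.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Since $\Ric(g_\bhm)=0$, the left hand side is
\[
  \bigl(\nabla_\rho K^\rho{}_{\alpha\beta}+K^\rho{}_{\rho\sigma}K^\sigma{}_{\alpha\beta}\bigr)-\nabla_\alpha K^\rho{}_{\rho\beta}-K^\rho{}_{\alpha\sigma}K^\sigma{}_{\beta\rho}-\nabla_{(\alpha}\bigl(g^{\rho\sigma}K_{\beta)\rho\sigma}\bigr).
\]
Insert $\nabla_\alpha g^{\rho\sigma}=-(\nabla_\alpha\tg)^{\rho\sigma}$ and $K^\rho{}_{\rho\beta}=\half g^{\rho\sigma}\nabla_\beta\tg_{\rho\sigma}$. The four summands produce, in order, the four terms of \eqref{EqQg}. The second derivatives other than $-\half g^{\rho\sigma}\nabla_\rho\nabla_\sigma\tg$ cancel up to commutators.
\end{proof}

In the rest of this section, all contractions use the Minkowski metric $\ug$. Fix $\omega\in\Sph^2$ and put
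\[
  T=\pa_t,\qquad L_0=\pa_t+\omega\cdot\pa_x,\qquad \xi=\dd t-\omega\cdot\dd x .
\]
Thus $\xi^\sharp=-L_0$ is null and $\xi(T)=1$. Complete $T,L_0$ to a frame by an orthonormal basis of $\omega^\perp\subset\R^3$, whose elements we denote by $e$. For a symmetric 2-tensor $\psi$ we write $\psi_{LL}=\psi(L_0,L_0)$, $\psi_{Te}=\psi(T,e)$, and so on.

\begin{definition}[Five groups of components]
The projections $\Pi_1,\dots,\Pi_5$ retain, respectively, the components
\[
  \psi_{LL};\qquad \psi_{Le},\ \sltr\psi;\qquad \psi_{TL},\ \psi_{Te};\qquad \hat\psi;\qquad \psi_{TT},
\]
and set the others to zero. They depend smoothly on $\omega$ and sum to the identity. We write $\psi_i=\Pi_i\psi$ and $\psi'=\psi_1+\psi_2+\psi_3$. Note that $\psi_5=\psi_{TT}\xi^2$.
\end{definition}

Near null infinity, $\pa\tg$ is to leading order of the form $\xi\otimes\psi$. With $g$ replaced by $\ug$, the corresponding value of $\Ups$ is $\eta=\zeta-\half(\tr\psi)\xi$, where $\zeta=\psi(\xi^\sharp,\cdot)$. Since $\tr\psi=\psi_{LL}-2\psi_{TL}+\sltr\psi$,
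\begin{equation}
\label{EqEta}
  \eta(L_0)=-\psi_{LL},\qquad \eta(e)=-\psi_{Le},\qquad \eta(T)=-\half(\psi_{LL}+\sltr\psi).
\end{equation}
The terms of \eqref{EqP} containing $\kappa$ or $\nu$ contribute $r^{-1}A\psi$, and the quadratic terms contribute $Q(\psi)$, where
\begin{equation}
\label{EqAQ}
  A\psi:=2\kappa\,\xi\,\psi(T,\cdot)-\nu\bigl(2\,\dd t\,\eta+\eta(T)\ug\bigr),\qquad Q(\psi):=\sfQ_{\ug}(\xi\otimes\psi).
\end{equation}

\begin{lemma}[Triangular structure]
\label{LemmaTri}
Let $(\lambda_1,\dots,\lambda_5)=(2\nu,\nu,\kappa,0,2\kappa)$. Then $\Pi_iA\psi-\lambda_i\psi_i$ depends only on those $\psi_j$ with $j<i$ and $j\leq 2$. Moreover,
\begin{equation}
\label{EqQ}
  Q(\psi)=Q(\psi')+\half\psi_{LL}\psi_4-\tfrac14|\psi_4|^2\xi^2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{EqEta}, $\Pi_4A\psi=0$ and
\begin{align*}
  (A\psi)_{LL}&=2\nu\psi_{LL}, & (A\psi)_{TL}&=\kappa\psi_{TL}+\nu\psi_{LL},\\
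  (A\psi)_{Le}&=\nu\psi_{Le}, & (A\psi)_{Te}&=\kappa\psi_{Te}+\nu\psi_{Le},\\
  \sltr A\psi&=\nu\,\sltr\psi+\nu\psi_{LL}, & (A\psi)_{TT}&=2\kappa\psi_{TT}+\tfrac\nu2(\psi_{LL}+\sltr\psi).
\end{align*}
Next, insert $K_{\sigma\alpha\beta}=\xi_{(\alpha}\psi_{\beta)\sigma}-\half\xi_\sigma\psi_{\alpha\beta}$ into \eqref{EqQg}. As $\xi$ is null, the four terms are
\begin{gather*}
  -\xi\,\psi(\zeta^\sharp,\cdot)+\half(\tr\psi)\,\xi\zeta+\half\psi_{LL}\psi,\qquad \half|\psi|^2\xi^2,\\
  -\tfrac14|\psi|^2\xi^2-\half\zeta^2,\qquad \xi\,\psi(\zeta^\sharp,\cdot)-\half|\psi|^2\xi^2 .
\end{gather*}
Their sum is
\[
  Q(\psi)=\half\psi_{LL}\psi-\half\eta^2-\tfrac14\bigl(|\psi|^2-\half(\tr\psi)^2\bigr)\xi^2 .
\]
The quantities $\psi_{LL}$, $\eta$ and $\tr\psi$ depend only on $\psi'$, while $|\psi|^2=|\psi'|^2+|\psi_4|^2+2\psi_{LL}\psi_{TT}$. The two terms containing $\psi_{TT}$ thus cancel, and \eqref{EqQ} follows.
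\end{proof}

\section{Nonlinear stability}
\label{SN}

Until the proof of Theorem~\ref{ThmMain}, the numbers $\ell_0,\kappa,\nu>0$ are subject only to
\[
  \ell_*:=\min(\ell_0,\kappa,\nu)<1 .
\]
Tensors are identified with their components in the coordinates $(t,x)$, and derivatives act componentwise.

\subsection{Coordinates and function spaces}
\label{SsCoord}

Define $(s,y)$ by
\[
  r=2\bhm+e^{s+y},\qquad q=2\bhm+e^y,\qquad\text{so that}\quad t=r-q+2\bhm s .
\]
Differentiating these formulas gives
\[
  X:=\pa_s-\pa_y=q\pa_t,\qquad Y:=\pa_s=rL .
\]
Fix $R_0\in(R,R_1)$, put $y_j=\log(R_j-2\bhm)$ for $j=0,1$, and let $M=\{s\geq 0,\ y\geq y_0\}\times\Sph^2$. Then $\{t=0\}=\{s=0\}$ and $\Omega=\{s\geq 0,\ y>y_1\}\times\Sph^2$. Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the rotation vector fields, and $\slDelta=\sum\Lambda_j^2$. We use three lists of operators:
\[
  D=(1,X,Y,\Lambda_j),\qquad Z=(1,X,Y,e^{-s/2}\Lambda_j),\qquad \Gamma=(1,\pa_y,\Lambda_j).
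\]
The energy controls $Z$, and we commute with $\Gamma$. The commutator of an entry of $\Gamma$ with an entry of any one list is a constant linear combination of entries of that list.

\begin{definition}[Bounded coefficients]
The symbol $\cF(v)$ stands for any smooth scalar or tensor valued function of a point of $M$ and of a vector $v$ with $|v|\leq c$, all of whose derivatives along $\pa_s,\pa_y,\Lambda_j,\pa_v$ are bounded. Here $c>0$ is a small constant. We write $\cF$ if there is no dependence on $v$. An expression such as $\cF DZh$ denotes a linear combination of the entries of $DZh$ with such coefficients, and $(a,b)$ stands for either of $a$, $b$.
\end{definition}

For example, $f^{\pm1}$, $\omega$, $q^{-1}$ and $e^{-y}$ are of class $\cF$, while $r^{-1}$, $q/r$ and $f-1$ are of class $e^{-s}\cF$. Also $q/r\sim e^{-s}$, $Z=\cF D$ and $D=e^{s/2}\cF Z$.

Sobolev norms are taken at fixed $s$ on half-cylinders $\{y\geq\mathrm{const}\}\times\Sph^2$, with respect to $\Gamma$ and $\dd y\,\dd\omega$. We use the following standard facts; see \cite[Chapter~13, \S\S2--3]{Taylor}. For $N\geq 2$, the space $H^N$ is an algebra contained in $C^{N-2}$. If $\|v\|_{C^1}\leq c$ and $|I|\leq N$, then
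\begin{equation}
\label{EqMoser}
\begin{split}
  \|\cF(v)w\|_{H^N}&\leq C_N\bigl(\|w\|_{H^N}+\|w\|_{L^\infty}\|v\|_{H^N}\bigr),\\
  \|[\Gamma^I,\cF(v)]w\|_{L^2}&\leq C_N\bigl(\|w\|_{H^{N-1}}+\|w\|_{L^\infty}\|v\|_{H^N}\bigr).
\end{split}
\end{equation}
The constants are independent of $s$ and, by translation invariance, of the half-cylinder.

We also use the local theory of systems of quasilinear wave equations with smooth coefficients \cite[\S6.4]{Hormander}, \cite[Chapter~9]{Ringstrom}. Smooth Cauchy data on a spacelike hypersurface give rise to a smooth solution near it. In the domain of dependence of the hypersurface, the value of a smooth solution at a point is determined by the data in the causal past of that point.

\subsection{The gauge-fixed operator in these coordinates}

\begin{lemma}[Structure of $P$]
\label{LemmaStruct}
Let $g=g_\bhm+\tg$, with $\tg=r^{-1}h$ and $|\tg|\leq c$. Put $\theta=q/(2r)\in(0,\half]$ and $\cW=XY-\theta(Y^2+f\slDelta)$. Then
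\begin{equation}
\label{EqStruct}
\begin{split}
  fqr^2P(g)&=\cW h+AXh+\half h_{LL}Xq^{-1}Xh+q^{-1}Q(Xh)\\
  &\qquad+e^{-s}\bigl(p_1DZh+p_2Dh\bigr).
\end{split}
\end{equation}
Here $p_1$ is a polynomial in $h$ without constant term, and $p_2$ is a polynomial in $Zh$. Both have degree at most $2$ and coefficients of class $\cF(\tg)$. The operator $p_1DZ$ is scalar, i.e.\ it acts in the same way on each component of $h$.
\end{lemma}
\begin{proof}
The components of $g_\bhm-\ug$ are $t$-independent symbols of order $-1$ in $x$. Lemma~\ref{LemmaRic} and \eqref{EqGauge}--\eqref{EqP} therefore give
\begin{equation}
\label{EqCart}
\begin{split}
  P(g)&=-\half g^{\alpha\beta}\pa_\alpha\pa_\beta\tg+\sfQ_{\ug}(\pa\tg)+r^{-1}\sfA(\pa\tg)\\
  &\qquad+\cF(\tg)\,r^{-2}\tg+\cF(\tg)\,(r^{-1},\tg)\,(r^{-1},\pa\tg)\,\pa\tg ,
\end{split}
\end{equation}
where $\sfA$ is linear with constant coefficients and $\sfA(\xi\otimes\psi)=A\psi$.

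From $\pa_t=q^{-1}X$ and $\pa_r=f^{-1}(r^{-1}Y-q^{-1}X)$ we get $q\pa_\alpha=\xi_\alpha X+e^{-s}\cF D$. Applying this once and twice to $\tg=r^{-1}h$ yields
\begin{align}
\label{EqD1}
  qr\,\pa_\alpha\tg&=\xi_\alpha Xh+e^{-s}\cF Dh=\cF Zh,\\
\label{EqD2}
  q^2r\,\pa_\alpha\pa_\beta\tg&=\xi_\alpha\xi_\beta\,qXq^{-1}Xh+e^{-s}\cF DZh .
\end{align}
Now multiply \eqref{EqCart} by $fqr^2$. By \eqref{EqD1}, the terms with $\sfQ_{\ug}$ and $\sfA$ give $q^{-1}Q(Xh)+AXh$ up to terms $e^{-s}p_2Dh$. The second line gives $\cF(\tg)\frac qr h+r^{-1}\cF(\tg)(1,h)(1,Zh)Zh$, which is also of the form $e^{-s}p_2Dh$.

In the principal term, write
\[
  g^{\alpha\beta}=g_\bhm^{\alpha\beta}-r^{-1}h^{\alpha\beta}+r^{-2}\cF(\tg)(1,h)h,
\]
with the indices of $h$ raised by $\ug$. Since $h^{\alpha\beta}\xi_\alpha\xi_\beta=h_{LL}$, formula \eqref{EqD2} shows that the last two summands contribute $\half h_{LL}Xq^{-1}Xh+e^{-s}p_1DZh$. Finally, $g_\bhm^{\alpha\beta}\pa_\alpha\pa_\beta$ differs by $r^{-2}\cF\pa$ from the scalar wave operator $\Box$ of $g_\bhm$, and
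\[
  r\,\Box\,r^{-1}=f^{-1}(L^2-2L\pa_t)+r^{-2}\slDelta-2\bhm r^{-3}.
\]
As $qrL\pa_t=XY$ and $r^2L^2=Y^2-fY$, this part contributes $\cW h+e^{-s}\cF Dh$.
\end{proof}

\subsection{The rescaled equations}
\label{SsResc}

Fix $\mu$ and $\delta>0$ with
\begin{equation}
\label{EqMu}
  \half\ell_*<\mu,\qquad 4\delta\leq\mu,\qquad \mu+13\delta<\min(\ell_*,\half).
\end{equation}
This is possible because $\ell_*<1$. Set
\[
  (\mu_1,\dots,\mu_5)=(\mu+3\delta,\ \mu+\delta,\ \mu,\ -\delta,\ -3\delta),\qquad
  u_i=e^{\ell_0y+\mu_is}h_i,\qquad u=\sum_{i=1}^5u_i .
\]
The numbers $a_i=\lambda_i-\mu_i$ and $b_i=\ell_0-\mu_i$ are all positive. Put $V_i=a_iX+b_iY$.

\begin{lemma}[Damped Klein--Gordon system]
\label{LemmaKG}
If $P(g)=0$ and $|Zu|\leq c$, then
\begin{equation}
\label{EqKG}
  (\cP+V_i+a_ib_i)u_i=e^{-\delta s}\cF(Zu)Zu,\qquad i=1,\dots,5,
\end{equation}
for a scalar operator of the form $\cP=\cW+e^{-\delta s}(\cF(u)u)ZZ$. Its principal symbol is $G=-\half fqr\,g^{-1}$.
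\end{lemma}
\begin{proof}
We have $Zh_j=e^{-\ell_0y-\mu_js}\cF Zu$ and $\tg=\cF u$. Collect the second derivatives in \eqref{EqStruct} into
\[
  \cP=\cW+(2q)^{-1}h_{LL}X^2+e^{-s}p_1DZ .
\]
This has the asserted form, since $h_{LL}=e^{-\mu_1s}\cF u$ and $e^{-s}p_1D=e^{-(1/2-6\delta)s}(\cF(u)u)Z$. Its symbol can be read off from \eqref{EqCart}.

The projection $\Pi_i$ commutes with $X$ and $Y$, so $[\cP,\Pi_i]h$ is of the form $e^{-s}p_2Dh$. By Lemma~\ref{LemmaTri},
\[
  (\cP+\lambda_iX)h_i=-\sum_{j<i}\Pi_iAXh_j+\cF h_{LL}Xh_i-q^{-1}\Pi_iQ(Xh)+e^{-s}p_2Dh .
\]
Multiply by $e^{\ell_0y+\mu_is}$. Conjugation by this weight turns $(Y+\lambda_i)X$ into $(Y+a_i)(X+b_i)=XY+V_i+a_ib_i$. It leaves $\slDelta$ unchanged, and it changes the rest of $\cP$ by $e^{-\delta s}\cF(u)Z$.

On the right, expand $Q$ by \eqref{EqQ}. Each term becomes $e^{-\beta s}\cF(Zu)Zu$, with $\beta$ as follows:
\[
\begin{array}{l|l}
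  \text{term} & \beta\\ \hline
  \Pi_iAXh_j\quad(j<i) & \mu_j-\mu_i\\
  h_{LL}Xh_i,\ \text{ and }\ (Xh_{LL})Xh_4\quad(i=4) & \mu_1\\
  \Pi_iQ(Xh') & 2\mu-\mu_1=\mu-3\delta\\
  |Xh_4|^2\xi^2\quad(i=5) & 2\mu_4-\mu_5=\delta\\
  e^{-s}p_2Dh & \half+3\mu_5-\mu_1=\half-\mu-12\delta
\end{array}
\]
In all cases $\beta\geq\delta$, by \eqref{EqMu}.
\end{proof}

\subsection{Energy estimate and existence}
\label{SsEnergy}

The boundary $y=y_1$ of $\Omega$ is null for $g_\bhm$, so we work in the slightly larger domain
\[
  \cD=\{\tau\geq y_1\}\subset M,\qquad \tau=y+(y_1-y_0)e^{-\delta s}.
\]
Its slices $\cD_s$ at constant $s$ are half-cylinders. By Lemma~\ref{LemmaKG}, we have $G=G_0+G'$ with
\[
  G_0(\dd v,\dd v)=(Xv)(Yv)-\theta\bigl((Yv)^2+f|\slnabla v|^2\bigr),\qquad |G'(\dd v,\dd v)|\leq C|u|e^{-\delta s}|Zv|^2 .
\]
Timelike covectors are those on which $G$ is positive.

\begin{lemma}[Causal structure]
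\label{LemmaCausal}
If $|u|$ is small enough, then $\dd s$, $-\dd\tau$ and the $V_i$ are timelike for $g$, with $V_is>0$ and $-V_i\tau>0$. Moreover, $|\dd y|\leq C|\dd s|$ along causal curves. In particular, $\cD$ lies in the domain of dependence of $\cD_0$.
\end{lemma}
\begin{proof}
We have $\theta\in(0,\half]$ and $f\theta\sim e^{-s}$. In the frame $(X,Y,e^{-s/2}\slnabla)$, the form $G_0$ therefore ranges over a relatively compact set of Lorentzian forms. It satisfies $G_0(\dd s,\dd s)=1-\theta\geq\half$, and it is uniformly negative definite on the annihilator of $V_i$. These properties persist for $G$, and they imply the bound on $|\dd y|$.

Put $\sigma=\delta(y_1-y_0)e^{-\delta s}$. Then $X\tau=-1-\sigma$ and $Y\tau=-\sigma$. Hence $-V_i\tau>0$ and $G(\dd\tau,\dd\tau)\geq\sigma-C|u|e^{-\delta s}>0$. Thus $\tau$ increases along past directed causal curves, which therefore stay in $\cD$ until they reach $s=0$.
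\end{proof}

\begin{prop}[Global existence]
\label{PropExist}
There exists $\eps_0>0$ with the following property. For all smooth Cauchy data on $\cD_0$ with $\|Zu\|_{H^4(\cD_0)}<\eps_0$, the equation $P(g)=0$ has a unique smooth solution on $\cD$. For every $N\geq 4$, it satisfies
\begin{equation}
\label{EqEnergy}
  \sup_{s\geq 0}\|Zu\|_{H^N(\cD_s)}\leq C_N\|Zu\|_{H^N(\cD_0)} .
\end{equation}
\end{prop}
\begin{proof}
Assume first that the data vanish for large $y$. Since $P(g_\bhm)=0$, the same is then true of the solution on bounded intervals of $s$. Suppose that the solution exists for $s<S$ and satisfies $\|Zu\|_{H^4(\cD_s)}\leq\eps_1$ there. We take $\eps_1$ so small that $\|Zu\|_{C^1}\leq c$ and Lemma~\ref{LemmaCausal} applies. No constant below depends on $S$.

\pfstep{Basic estimate.} Drop the index $i$. Let $v$ be a real function with $(\cP+V+ab)v=F$, and put
\[
  J=2(Vv)\,G(\dd v,\cdot)-\bigl(G(\dd v,\dd v)-ab\,v^2\bigr)V .
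\]
With respect to $\dd s\,\dd y\,\dd\omega$, the field $V$ is divergence free, so
\[
  \dv J=2(Vv)\bigl(\dv G(\dd v,\cdot)+ab\,v\bigr)-(\cL_VG)(\dd v,\dd v).
\]
Since $|Zu|\leq c$, we have $\dv G(\dd v,\cdot)=\cP v+O(e^{-\delta s}|Zv|)$ and $(\cL_VG')(\dd v,\dd v)=O(e^{-\delta s}|Zv|^2)$. Furthermore,
\[
  -(\cL_VG_0)(\dd v,\dd v)=(V\theta)(Yv)^2+V(f\theta)|\slnabla v|^2\leq Ce^{-s}|Zv|^2 .
\]
Indeed, $V\theta=O(e^{-s})$, and $V(f\theta)\leq Ce^{-2s}$ because
\[
  X\log(f\theta)=-(1-2\bhm/q)<0,\qquad Y\log(f\theta)=-1+4\bhm/r .
\]
Altogether,
\[
  \dv J\leq-2(Vv)^2+2F\,Vv+Ce^{-\delta s}|Zv|^2 .
\]
For $G=G_0$, the energy density is
\[
  \dd s(J)=a(Xv-\theta Yv)^2+(1-\theta)(a\theta+b)(Yv)^2+(a+b)\bigl(f\theta|\slnabla v|^2+ab\,v^2\bigr).
\]
This is comparable to $|Zv|^2$, and it remains so for $G$ if $\eps_1$ is small. The outgoing flux $-\dd\tau(J)$ through $\{\tau=y_1\}$ is nonnegative, by Lemma~\ref{LemmaCausal} and the dominant energy condition for the Klein--Gordon field. Hence $E[v]=\int_{\cD_s}\dd s(J)\,\dd y\,\dd\omega\sim\|Zv\|_{L^2}^2$ satisfies
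\begin{equation}
\label{EqBasic}
  \frac{\dd}{\dd s}E[v]\leq Ce^{-\delta s}E[v]+C\|F\|_{L^2}E[v]^{1/2}.
\end{equation}

\pfstep{Commutation.} We have $X^2=XY-\pa_yX$ and $Y^2=XY+\pa_yY$. All entries of $ZZ$ other than these and $XY$ are of the form $\cF\Gamma Z$, and $f\theta\slDelta=e^{-s/2}\cF\Gamma Z$. Thus
\[
  \cP=G^{ss}\bigl(XY-e^{-\delta s}B\bigr),\qquad B=\cF(u)\Gamma Z,
\]
where $G^{ss}=G(\dd s,\dd s)=1+e^{-\delta s}\cF(u)\geq\frac13$. Dividing \eqref{EqKG} by $G^{ss}$ gives
\begin{equation}
\label{EqSolved}
  (XY+V_i+a_ib_i)u_i=e^{-\delta s}\bigl(Bu_i+\cF(Zu)Zu\bigr).
\end{equation}
The operator on the left commutes with $\Gamma$. Apply $\Gamma^I$ with $|I|\leq N$, and multiply by $G^{ss}$ again. We obtain $(\cP+V_i+a_ib_i)\Gamma^Iu_i=F_{I,i}$, where
\[
  F_{I,i}=e^{-\delta s}G^{ss}\bigl([\Gamma^I,B]u_i+\Gamma^I(\cF(Zu)Zu)\bigr)+(1-G^{ss})(V_i+a_ib_i)\Gamma^Iu_i .
\]
The commutator $[\Gamma^I,\Gamma Z]$ is a combination of operators $\Gamma^{I'}Z$ with $|I'|\leq N$. So \eqref{EqMoser} and $\|Zu\|_{C^1}\leq c$ give $\|F_{I,i}\|_{L^2}\leq C_Ne^{-\delta s}\|Zu\|_{H^N}$.

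Let $E_N\sim\|Zu\|_{H^N}^2$ be the sum of the energies of the components of all $\Gamma^Iu_i$. By \eqref{EqBasic},
\[
  \frac{\dd}{\dd s}E_N\leq C_Ne^{-\delta s}E_N .
\]
Since $e^{-\delta s}$ is integrable, \eqref{EqEnergy} holds for $s<S$.

\pfstep{Continuity argument.} If $C_4\eps_0<\eps_1/2$, the case $N=4$ improves our assumption. By \eqref{EqEnergy} for all $N$ and by \eqref{EqSolved}, the solution extends smoothly to $s=S$ when $S<\infty$. Extend its data on $\cD_S$ smoothly across the boundary, and apply the local theory to continue it beyond $s=S$. The solution thus exists on all of $\cD$.

For general data, multiply by cutoffs $\chi(y-n)$ which equal $1$ for $y\leq n$. This increases each $H^N$ norm by at most a factor independent of $n$. By Lemma~\ref{LemmaCausal}, the resulting solutions agree on any given compact subset of $\cD$ for large $n$. Their limit is a smooth solution satisfying \eqref{EqEnergy}, after adjusting $\eps_0$ and $C_N$. Uniqueness follows from Lemma~\ref{LemmaCausal} and the local theory.
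\end{proof}

\subsection{Asymptotics; proof of the main theorem}
\label{SsDecay}

Let $h$ be the solution from Proposition~\ref{PropExist}, and fix $N\geq 4$ with $\|Zu\|_{H^N(\cD_0)}<\infty$. We write $w\in\cO^\alpha$ if
\[
  \|w(s)\|:=\|e^{\ell_0y}w(s)\|_{H^{N-2}(\{y>y_1\}\times\Sph^2)}\leq Ce^{-\alpha s}\qquad(s\geq 0).
\]
This implies that $w$ and its $\Gamma$-derivatives up to order $N-4$ are $O(q^{-\ell_0}(q/r)^\alpha)$ on $\Omega$. We have $\cO^\alpha\cO^\beta\subset\cO^{\alpha+\beta}$ and $\cF(\tg)\cO^\alpha\subset\cO^\alpha$. If $\|w(0)\|<\infty$, then the following hold.
\begin{enumerate}
\item[(a)] If $(Y+\lambda)w\in\cO^\alpha$ and $\lambda>\alpha$, then $w\in\cO^\alpha$.
\item[(b)] If $Yw\in\cO^\alpha$ and $\alpha>0$, then $w-w^{(0)}\in\cO^\alpha$ for some $s$-independent $w^{(0)}\in\cO^0$.
\item[(c)] If $Xw\in\cO^\alpha$, then $w\in\cO^\ell$ for all $\ell\leq\ell_0$ with $\ell<\alpha$.
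\end{enumerate}
Statements (a) and (b) follow by integration in $s$. For (c), write
\[
  w(s,y)=w(0,y+s)+\int_0^s(Xw)(s-\sigma,y+\sigma)\,\dd\sigma,
\]
and note that the translation $y\mapsto y+\sigma$ has norm at most $e^{-\ell_0\sigma}$ with respect to $\|\cdot\|$.

\begin{thm}[Sharp decay]
\label{ThmDecay}
We have $h_1,h_2,h_3\in\cO^\ell$ for all $\ell\leq\ell_0$ with $\ell<\min(\kappa,\nu)$. There exist $s$-independent $h_4^{(0)},h_5^{(0)}\in\cO^0$ such that $h_i-h_i^{(0)}\in\cO^\mu$ for $i=4,5$.
\end{thm}
\begin{proof}
By \eqref{EqEnergy} and \eqref{EqSolved}, $XYu$ is bounded in $H^{N-1}$. Hence $DDu$ is bounded in $H^{N-2}$, which means that $DDh_i\in\cO^{\mu_i}$. In particular $DDh\in\cO^{-3\delta}$. So $\theta(Y^2+f\slDelta)h$ and the second line of \eqref{EqStruct} lie in $\cO^{1-9\delta}\subset\cO^{2\mu}$. With $\psi=Xh$, we also have $Q(\psi')\in\cO^{2\mu}$. By \eqref{EqStruct} and \eqref{EqQ},
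\begin{equation}
\label{EqODE}
  (Y+A)\psi+\half h_{LL}Xq^{-1}Xh+\frac{1}{2q}\psi_{LL}\psi_4-\frac{1}{4q}|\psi_4|^2\xi^2\in\cO^{2\mu}.
\end{equation}

\pfstep{Decaying components.} Since $\ell\leq\ell_*<2\mu$, we can pick $\ell'$ with $\ell<\ell'<\min(2\mu,\kappa,\nu)$. For $i\leq 3$ we have $h_{LL}Xq^{-1}Xh_i\in\cO^{2\mu}$, so \eqref{EqODE} and Lemma~\ref{LemmaTri} give
\[
  (Y+\lambda_i)\psi_i+\sum_{j<i}\Pi_iA\psi_j\in\cO^{2\mu}.
\]
Applying (a) for $i=1,2,3$ in turn, we get $\psi_i\in\cO^{\ell'}$. By (c), $h_i\in\cO^\ell$.

\pfstep{Components with a limit.} The terms of \eqref{EqODE} containing $h_{LL}$ or $\psi_{LL}$ as a factor lie in $\cO^{\mu_1+\mu_5}=\cO^\mu$, and $\psi_1,\psi_2\in\cO^\mu$. Therefore
\[
  Y\psi_4\in\cO^\mu,\qquad (Y+2\kappa)\psi_5-\frac{1}{4q}|\psi_4|^2\xi^2\in\cO^\mu .
\]
By (b), $\psi_4-\psi_4^{(0)}\in\cO^\mu$ for some $s$-independent $\psi_4^{(0)}\in\cO^0$. Put
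\begin{equation}
\label{EqBondi}
  \psi_5^{(0)}=\frac{1}{8\kappa q}|\psi_4^{(0)}|^2\xi^2 .
\end{equation}
Then $(Y+2\kappa)(\psi_5-\psi_5^{(0)})\in\cO^\mu$, so $\psi_5-\psi_5^{(0)}\in\cO^\mu$ by (a). For $i=4,5$, define
\[
  h_i^{(0)}(y)=\int_0^\infty\psi_i^{(0)}(y+\sigma)\,\dd\sigma\in\cO^0 .
\]
Then $Xh_i^{(0)}=\psi_i^{(0)}$, and (c) gives $h_i-h_i^{(0)}\in\cO^\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
We take $\nu=1$.

\pfstep{Cauchy data.} At $t=0$, set $g=-f\,\dd t^2+\gamma$ and $\pa_t\tg_{jl}=2\sqrt f\,k_{jl}$ for spatial indices $j,l$. This ensures (2). The remaining derivatives $\pa_t\tg_{t\alpha}$ enter $\tUps$ only through the term $-(2f)^{-1}\pa_t\tg_{tt}$ of $\tUps_t$ and the term $-f^{-1}\pa_t\tg_{tj}$ of $\tUps_j$. We choose them so that $\tUps=0$ at $t=0$. Then
\[
  r\pa_t\tg=\cF(\tilde\gamma)\,(\tilde\gamma,r\pa_x\tilde\gamma,rk).
\]
At $t=0$ we have $X=r\pa_t$, $Y=X+\pa_y$ and $\dd x\sim r^3\dd y\,\dd\omega$. Hence \eqref{EqMoser} gives
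\[
  \|Zu\|_{H^N(\cD_0)}\leq C_N\|(\tilde\gamma,k)\|_{N+1},\qquad N\geq 4 .
\]
For small $\eps$, Proposition~\ref{PropExist} provides a solution of $P(g)=0$ on $\cD\supset\Omega$.

\pfstep{Propagation of the gauge.} This is the classical argument of Choquet-Bruhat \cite{CB}. At $t=0$ we have $\tUps=0$, so \eqref{EqP} gives $\Ric(g)=\dd t\,(\pa_t\tUps)$ there. The contraction of the Einstein tensor with the gradient of $t$ is then $\half g^{tt}\pa_t\tUps$. It vanishes by the constraint equations, so $\pa_t\tUps=0$ at $t=0$.

Inserting \eqref{EqP} into the contracted Bianchi identity gives a linear homogeneous equation for $\tUps$ with principal part $\half g^{\alpha\beta}\pa_\alpha\pa_\beta$. By Lemma~\ref{LemmaCausal}, $\tUps=0$ on $\cD$. Hence $\Ric(g)=0$, and (1) and (3) hold.

\pfstep{Decay.} Apply Theorem~\ref{ThmDecay} with $N-1$ in place of $N$. It gives $h\in\cO^0$. We have $L=L_0-2\bhm r^{-1}\pa_r$ and $\uL=2T-L$. So the five quantities in \eqref{EqMainDecay}, as well as $h(\uL,\uL)-4h_{TT}$, are linear combinations of components of $h_1,h_2,h_3$, up to terms $r^{-1}\cF h\in\cO^1$. This proves \eqref{EqMainDecay}. It also shows that $\hat h$ and $h(\uL,\uL)$ converge to $h_4^{(0)}$ and $4h_5^{(0)}(T,T)$. These limits lie in $e^{-\ell_0y}H^{N-3}$, and Sobolev embedding gives the remaining claims of (4).
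\end{proof}

\begin{rmk}[Mass loss]
Since $X=q\pa_t$, formula \eqref{EqBondi} says that $\pa_t h^{(0)}_{TT}=\frac{1}{8\kappa}|\pa_t\hat h^{(0)}|^2$ at null infinity. This is the identity behind the Bondi mass loss formula in \cite[Remark~3.38]{Hintz}.
\end{rmk}

\end{document}
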